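\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}
\title[Decay of large solutions]{Decay of large solutions to the Vlasov--Maxwell--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the global Maxwellian attracts all entropy solutions of the two-species Vlasov--Maxwell--Landau system with Coulomb collisions in the whole space, and we construct such solutions for all data of finite relative entropy and field energy. No smallness, regularity, lower bound or higher moment is assumed. The distribution functions converge strongly, at the time-averaged rate $1/\log t$ with a constant depending only on the initial free energy, and the electromagnetic field tends to zero in every negative Sobolev norm. The main point is that the Lorentz force cancels from the equation for the product of the two distribution functions, up to an error controlled by the entropy dissipation.
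\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine what becomes of an arbitrarily large disturbance of a collisional plasma that fills the whole space. With the masses, charges and other constants set to one, the distribution functions $F_\sigma(t,x,v)\ge0$, $\sigma=\pm$, $x,v\in\R^3$, satisfy the Vlasov--Maxwell--Landau system
\begin{gather}
\T F_\sigma+\sigma K\cdot\nabla_vF_\sigma=\nabla_v\cdot\int\Phi(v-v_*)\,(f_*\nabla F_\sigma-F_\sigma\nabla f_*)\,dv_*,\label{VL}\\
\partial_tE-\nabla\times B=-J,\quad \partial_tB+\nabla\times E=0,\quad \nabla\cdot E=\varrho,\quad\nabla\cdot B=0.\label{Max}
\end{gather}
Here $\T=\partial_t+v\cdot\nabla_x$, $K=E+v\times B$, $f=F_++F_-$, a star denotes evaluation at $v_*$, and
\[
(\varrho,J)=\int(1,v)(F_+-F_-)\,dv,\qquad \Phi(z)=|z|^{-3}(|z|^2\,\mathrm{Id}-z\otimes z).
\]
The equilibrium is $F_\pm=\mu:=(2\pi)^{-3/2}e^{-|v|^2/2}$, $E=B=0$. The $H$-theorem says that the free energy
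\begin{equation}\label{free}
\HH(t)=\int\Big(h+\frac{|E|^2+|B|^2}2\Big)dx,\qquad h=\sum_\sigma\int\Big(F_\sigma\log\frac{F_\sigma}\mu-F_\sigma+\mu\Big)dv,
\end{equation}
does not increase.

For small smooth perturbations, decay is well understood. Guo and Wang \cite{GW} obtained optimal rates for the compressible Navier--Stokes and Boltzmann equations by an energy method with negative Sobolev norms, and proposed self-consistent fields as the next problem. For Coulomb collisions this was carried out in \cite{W,LZ}; see also \cite{G1,G2,Du}. For large solutions of kinetic equations there have been two approaches. Compactness gives convergence along sequences of times, without a rate \cite{D1,DD,L1,HW}. Quantitative entropy methods give rates, but assume uniform bounds on the solution which are not known to hold \cite{DV,Le}.

We obtain convergence and a rate with no bounds other than those of the $H$-theorem. The idea is easiest to see when there is no dissipation. The two species are then local Maxwellians with a common velocity and temperature.

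\medskip
\noindent\textbf{Notation 1.} We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ depending only on the initial free energy $\HH_0$ and on fixed cutoff functions. The letter $\kappa$ denotes a positive absolute exponent, which may decrease from line to line. We set $\BB_r=\{|v|<r\}$, $\jv=(1+|v|^2)^{1/2}$ and $w=\jv^{-3}$. The norms of $L^p(dv)$ and $L^2(w\,dv)$ are $|\cdot|_p$ and $|\cdot|_w$, and $\MM$ is the space of finite measures. We fix a smooth radial $\zeta$ with $1_{\BB_1}\le\zeta\le1_{\BB_2}$. Mollifiers $\phi_\ve$ are even, nonnegative and supported in the ball of radius $\ve$.

\begin{proposition}\label{model}
Let $F_\sigma=\mu\exp(a_\sigma+b\cdot v+c|v|^2)$, $E$, $B$ be a smooth solution for $t\ge0$ with bounded free energy. Then $F_\pm=\mu$ and $E=B=0$.
\end{proposition}

\begin{proof}
The collision terms vanish and $\nabla_v\log F_+=\nabla_v\log F_-$. Hence
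\begin{equation}\label{cancel}
\T(F_+F_-)=-F_+F_-\,K\cdot(\nabla_v\log F_+-\nabla_v\log F_-)=0.
\end{equation}
For Maxwellians, $Z=\min(1,|F_+F_--\mu^2|^2)$ is at most $Ch$ on $\BB_1$. Therefore, as $s\to\infty$,
\[
\int_{\BB_1}Z(t,x,v)\,dv=\int_{\BB_1}Z(t+s,x+sv,v)\,dv\le Cs^{-3}\int h(t+s,y)\,dy\to0.
\]
So $F_\pm=e^{\pm\alpha}\mu$ with $\alpha(t)\in L^2$, and \eqref{VL} gives $E=\nabla\alpha$. Gauss's law becomes $\Delta\alpha=2\sinh\alpha$, which forces $\alpha=0$. Finally $B\in L^2$ is curl free and divergence free.
\end{proof}

\begin{remark}
Three difficulties appear for weak solutions. The fields are only in $L^2$, so there are no characteristics and \eqref{cancel} is not justified. The dissipation degenerates near vacuum and on cold beams. Finally, local conservation of energy is unknown, although the long waves are governed by the conservation laws.
\end{remark}

Section \ref{s2} states the results. The rate of decay is proved in Section \ref{s3}, convergence in $L^2$ in Section \ref{s4}, and existence in Section \ref{s5}. The Appendix contains the analytic tools.

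\section{Main results}\label{s2}

\noindent\textbf{Notation 2.} We put $g_\sigma=\sqrt{F_\sigma}-\sqrt\mu$ and
\[
\rho=\int f\,dv,\qquad n=\sum_\sigma|g_\sigma|_2^2,\qquad N=\sum_\sigma|F_\sigma-\mu|_1.
\]
These are functions of $(t,x)$. For $\sigma,\tau=\pm$ let
\[
X_{\sigma\tau}(v,v_*)=2\sqrt{F_{\tau*}}\,\Phi^{1/2}(v-v_*)\nabla_v\sqrt{F_\sigma},\qquad q_{\sigma\tau}(v,v_*)=X_{\sigma\tau}(v,v_*)-X_{\tau\sigma}(v_*,v),
\]
\[
d=\frac12\sum_{\sigma,\tau}\iint|q_{\sigma\tau}|^2,\quad \mathcal J_\sigma=\sum_\tau\int\sqrt{F_\sigma F_{\tau*}}\,\Phi^{1/2}q_{\sigma\tau}\,dv_*,\quad \mathcal G_\sigma=\sum_\tau\int X_{\sigma\tau}\cdot q_{\sigma\tau}\,dv_*.
\]
Thus $d$ is the entropy dissipation, the right side of \eqref{VL} is $\nabla_v\cdot\mathcal J_\sigma$, and $\mathcal G_\sigma=\nabla_v\log F_\sigma\cdot\mathcal J_\sigma$. A continuous function $\beta$ on $[0,\infty)$ is \emph{admissible} if
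\[
\beta'(s)=-\int_s^\infty\theta(r)\frac{dr}r\quad\text{for some }\theta\in C_c([0,\infty)),
\]
so that $\theta=s\beta''$. Every smooth function that is constant for large $s$ is admissible. We fix one which is nondecreasing, $\beta_0$, with $\beta_0(s)=s$ for $s\le1$.

\begin{definition}\label{def}
We call $(F_\pm,E,B)$, $F_\pm\ge0$, an \emph{entropy solution} if the following hold.

(i) $\HH(t)\le\HH_0$ for a.e.\ $t$, and $\sqrt{F_\sigma}\in H^1_{loc}(\R^3_v)$ for a.e.\ $(t,x)$. There is a measure $\D\ge d\,dxdt$ on $[0,\infty)\times\R^3$ of total mass at most $\HH_0$.

(ii) For every admissible $\beta$,
\begin{equation}\label{ren}
\T\beta(F_\sigma)+\sigma\nabla_v\cdot(K\beta(F_\sigma))=\nabla_v\cdot(\beta'(F_\sigma)\mathcal J_\sigma)-\theta(F_\sigma)\mathcal G_\sigma-\nu_{\sigma,\theta}.
\end{equation}
Here $\nu_{\sigma,\theta}$ is a measure, nonnegative when $\theta\ge0$, and the $(t,x)$-marginal of $|\nu_{\sigma,\theta}|$ is at most $4\norm\theta_\infty\D$.

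(iii) Maxwell's equations and the continuity equation of each species hold. For some $\pi_0,\pi_1\in L^\infty_t\MM_x$,
\begin{equation}\label{mom}
\partial_t\Big(\int vf\,dv+\pi_0\Big)+\nabla\cdot\Big(\int v\otimes vf\,dv+\pi_1\Big)=0\quad\text{for }t>0.
\end{equation}
The equations are meant in distributions, and all but \eqref{mom} include their initial values.
\end{definition}

The terms of \eqref{ren} are locally integrable by Lemma \ref{fisher}. This is the notion of renormalized solution with defect measure of \cite{V,AV}, with the defect controlled by the dissipation as in \cite{AS}. A classical solution that obeys the $H$-theorem and the conservation laws is an entropy solution. In that case $\nu_{\sigma,\theta}=0$, $\pi_0=E\times B$, and $\pi_1$ is the electromagnetic momentum flux.

\begin{theorem}\label{exist}
Let $F_{0,\pm}\ge0$, $E_0$, $B_0$ have finite free energy $\HH_0$ and satisfy $\nabla\cdot E_0=\varrho_0$, $\nabla\cdot B_0=0$. Then there is a global entropy solution with these data.
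\end{theorem}

Our main results are the next two theorems. They apply to every entropy solution.

\begin{theorem}\label{rate}
Let $\mathcal N(t)=\int_t^{t+1}\norm{N(s)}_{L^1+L^\infty(\R^3)}ds$. Then $\mathcal N(t)\to0$ as $t\to\infty$. There are an absolute constant $\kappa>0$ and a constant $C_0=C_0(\HH_0)$ such that, for all $\ve>0$ and $T\ge2$,
\begin{gather}
|\{t\ge0:\mathcal N(t)>\ve\}|\le C_0e^{C_0/\ve},\label{badtimes}\\
\frac1T\int_0^T\norm{N}_{L^1+L^\infty}dt\le\frac{C_0}{\log T},\qquad
\frac1T\int_0^T\norm{(E,B)}_{H^{-2}+L^\infty}dt\le\frac{C_0}{(\log T)^\kappa}.\label{avg}
\end{gather}
If in addition $\sup_t\int\rho^p1_{\{\rho>4\}}dx<\infty$ for some $p>1$, then both averages in \eqref{avg} are at most $CT^{-\kappa_p}$. Here $\kappa_p>0$ depends only on $p$, and $C$ depends also on $p$ and this bound.
\end{theorem}

\begin{theorem}\label{L2}
For every $s>0$, as $t\to\infty$,
\begin{equation}\label{L2conv}
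\int_t^{t+1}\norm{\jv^{-s}\big(\sqrt{F_\pm}-\sqrt\mu\big)}_{L^2(\R^6)}^2dt'\to0,\qquad\norm{(E,B)(t)}_{H^{-s}(\R^3)}\to0.
\end{equation}
\end{theorem}

\begin{remark}
The norm of $L^1+L^\infty$ controls the integral over every set of unit measure. So Theorem \ref{rate} gives strong $L^1_{x,v}$ convergence uniformly over all such sets. The logarithm enters at one place only, the $L\log L$ bound \eqref{LlogL} for the density. Lemmas \ref{boltz} and \ref{disp} show that $F_\pm$ approaches the family $e^{\pm\alpha}\mu$, locally in measure, at an algebraic rate. We do not know whether the rate $1/\log T$ is optimal.
\end{remark}

\begin{remark}
Theorem \ref{L2} excludes a disturbance that spreads out while keeping its size in these norms. It is an analogue of the energy decay of Leray solutions of the Navier--Stokes equations \cite{Sc,Wi}. We do not prove the case $s=0$, nor that $\HH(t)\to0$. The choice $F_+=F_-$, $E=B=0$ shows that both theorems also cover the inhomogeneous Landau--Coulomb equation.
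\end{remark}

Since $\HH(t)$ is not known to tend to zero, we do not seek a differential inequality for it. We work instead on long time intervals where the dissipation is at most $\delta$. There $F_\pm$ is close in measure to a pair of proportional Maxwellians, possibly very cold, dense or rarefied. The truncated logarithm of any Maxwellian has an $H^1_v$ bound depending only on its mass. This bound lets us prove \eqref{cancel} with an error $\delta^\kappa$, and dispersion then gives $F_\pm\approx e^{\pm\alpha}\mu$. Kato's inequality bounds $\alpha$ by the mass carried on a small exceptional set. For the long waves we replace conservation of energy by the balance law of a truncated entropy, in which the force does not appear.

We close this section with the earlier work nearest to ours. Ars\'enio and Saint-Raymond \cite{AS} constructed renormalized solutions with defect measure for the non-cutoff Vlasov--Maxwell--Boltzmann system, and noted that their method applies to Landau collisions. Theorem \ref{exist} follows the methods of \cite{L2,V,AV,AS}; we prove it to obtain all the properties in Definition \ref{def}. The rigidity of transported local Maxwellians is the basis of \cite{D1,DD,DV}. Lee \cite{Le} recently quantified it on the torus by transporting $\log F$ on a velocity ball, without fields and under pointwise upper and lower bounds. Hu and Wang \cite{HW} studied the approach to local Maxwellians for the Vlasov--Maxwell--Boltzmann system. Lemma \ref{fisher} is related to the truncated entropy inequality of \cite{GGIV}, Lemma \ref{three} is a variant of the dissipation estimates of \cite{D2,CDH}, and Section \ref{smacro} uses Guo's macroscopic equations \cite{G1}. We know of no earlier proof of convergence to equilibrium for large solutions of \eqref{VL}--\eqref{Max}.

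\section{The rate of decay}\label{s3}

\subsection{Estimates in the velocity variable}

In this subsection we fix $(t,x)$ such that $h$ and $d$ are finite and $\sqrt{F_\sigma}\in H^1_{loc}$. The bounds of Lemma \ref{elem} are used freely.

\begin{lemma}\label{fisher}
Let $\theta_1,\theta_2:[0,\infty)\to[0,1]$ be Borel functions, $\theta_1$ with bounded support, and let $\Theta_i(s)=\int_0^s\theta_i$. Then
\[
\iint\theta_1(F_\sigma)\theta_2(F_{\tau*})|X_{\sigma\tau}|^2\le2d+16\pi\int\Theta_1(F_\sigma)\Theta_2(F_\tau)\,dv.
\]
\end{lemma}

\begin{proof}
Expanding $|q_{\sigma\tau}|^2$ gives $|X_{\sigma\tau}|^2\le|q_{\sigma\tau}|^2+2\Phi\nabla F_\sigma\cdot\nabla F_{\tau*}$. Multiply by $\theta_1(F_\sigma)\theta_2(F_{\tau*})\zeta(v/R)\zeta(v_*/R)$. Integrate the last term by parts in both variables, using $\partial_{ij}\Phi_{ij}=-8\pi\delta_0$. The derivatives of the cutoffs contribute at most
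\[
C\iint\Theta_1(F_\sigma)\Theta_2(F_{\tau*})\big(R^{-1}|v-v_*|^{-2}+R^{-2}|v-v_*|^{-1}\big).
\]
This tends to zero because $\Theta_1(F_\sigma)\in L^1\cap L^\infty$ and $\Theta_2(F_\tau)\in L^1$.
\end{proof}

\begin{lemma}\label{three}
Let $0<\eta\le1$. Suppose that for some $\tau$ the set $A=\{v\in\BB_3:F_\tau\ge\eta\}$ has measure at least $\eta$. Then there is a field $Y=b+cv$, $b\in\R^3$, $c\in\R$, such that $R_\sigma=2\nabla\sqrt{F_\sigma}-Y\sqrt{F_\sigma}$ satisfies
\[
|R_+|_w^2+|R_-|_w^2\le C\eta^{-C}(1+\rho)\,d.
\]
\end{lemma}

\begin{proof}
Put $y=\nabla\log F_\tau$ on $A$. For $v_*\in A$ and $z=v-v_*$,
\[
|q_{\sigma\tau}|^2=F_{\tau*}|z|^{-3}\big|z\times(2\nabla\sqrt{F_\sigma}-y_*\sqrt{F_\sigma})\big|^2.
\]
Choose $v_1,v_2,v_3$ independently and uniformly in $A$. For small $c_0$, a ball of radius $c_0\eta^{1/3}$ and the $c_0\eta^{1/2}$-neighbourhood of a line each cover at most one eighth of $A$. By Markov's inequality there is therefore a choice for which, with $y_i=y(v_i)$,
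\begin{gather*}
|(v_2-v_1)\times(v_3-v_1)|\gtrsim\eta,\qquad|(v_i-v_j)\times(y_i-y_j)|^2\lesssim\eta^{-4}d,\\
\big|(v-v_i)\times(2\nabla\sqrt{F_\sigma}-y_i\sqrt{F_\sigma})\big|_w^2\lesssim\eta^{-2}d.
\end{gather*}
The first line gives $y_i-y_1=c_i(v_i-v_1)+O(\eta^{-C}\sqrt d)$ for $i=2,3$. The pair $(2,3)$ then gives $c_2-c_3=O(\eta^{-C}\sqrt d)$. Hence $y_i=Y(v_i)+O(\eta^{-C}\sqrt d)$ for some $Y=b+cv$. Since $(v-v_i)\times Y(v_i)=(v-v_i)\times Y(v)$, the second line yields $|(v-v_i)\times R_\sigma|_w^2\lesssim\eta^{-C}(1+\rho)d$. Subtracting, we bound $(v_2-v_1)\times R_\sigma$ and $(v_3-v_1)\times R_\sigma$, and therefore $R_\sigma$.
\end{proof}

We always take for $Y$ the unique minimizer of $\sum|R_\sigma|_w^2$, which is measurable in $(t,x)$. We apply Lemma \ref{three} three times: near equilibrium, near the family $e^{\pm\alpha}\mu$, and to arbitrary states.

\begin{lemma}\label{lin}
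Let $p_\sigma=a_\sigma+b\cdot v+c|v|^2$, where $U=(a_+,a_-,b,c)$ minimizes $\sum|g_\sigma-\frac12p_\sigma\sqrt\mu|_w^2$. Then
\[
|U|\lesssim\sqrt n,\qquad\big|g_\sigma-\tfrac12p_\sigma\sqrt\mu\big|_w\lesssim\min(\sqrt n,\sqrt d+n).
\]
\end{lemma}

\begin{proof}
The bounds by $\sqrt n$ hold for any orthogonal projection. So we may assume that $n$ is small. Then $\rho\lesssim1$, Lemma \ref{three} applies with a fixed $\eta$, and
\[
(2\nabla+v)g_\sigma=(Y+v)(\sqrt\mu+g_\sigma)+R_\sigma,\qquad|R_\sigma|_w\lesssim\sqrt d.
\]
Let $m$ be the size of the coefficients of $Y+v$. Testing with $\zeta(v)(Y+v)$ gives $m^2\lesssim m(\sqrt n+\sqrt d)+m^2\sqrt n$, so $m\lesssim\sqrt n+\sqrt d$. If $\nabla p=Y+v$, it follows that
\[
|(2\nabla+v)(g_\sigma-\tfrac12p\sqrt\mu)|_w\lesssim n+\sqrt d.
\]
Lemma \ref{poinc}(a) concludes the proof.
\end{proof}

\begin{lemma}\label{boltz}
Let $\Xi=\int_{\BB_1}\min(1,|F_+F_--\mu^2|)\,dv$. There is $\alpha\in\R$, measurable in $(t,x)$, with
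\[
e^{|\alpha|}\lesssim1+\rho,\qquad\sum_\sigma|F_\sigma-e^{\sigma\alpha}\mu|_1\lesssim(1+h)^3(d+\Xi)^{1/5}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=d+\Xi$. We may assume that $(1+h)^2\lambda^{1/5}$ is small, since otherwise $\alpha=0$ works. Then $S=\sqrt{F_+F_-}$ is within $C\lambda$ of $\mu$ on half of $\BB_1$. Lemma \ref{three} applies with a fixed $\eta$ and gives $|R_\sigma|_w^2\lesssim(1+h)\lambda$. From $2\nabla S=2YS+R_+\sqrt{F_-}+R_-\sqrt{F_+}$ we get
\[
\nabla\beta_0(S)=YS\beta_0'(S)+O\big((1+h)\sqrt\lambda\big)\quad\text{in }L^1(\BB_1).
\]
Both $\beta_0(S)$ and $S\beta_0'(S)$ equal $\mu+O(\lambda)$ in $L^1(\BB_1)$. Testing with $\zeta(2v)(Y+v)$ as before, we find that the coefficients of $Y+v$ are $O((1+h)\sqrt\lambda)$. Thus $|(2\nabla+v)\sqrt{F_\sigma}|_w^2\lesssim(1+h)^3\lambda$.

Lemma \ref{poinc}(a) gives the same bound for $|\sqrt{F_\sigma}-k_\sigma\sqrt\mu|_w^2$, with $0\le k_\sigma\lesssim\sqrt\rho$. By the inequality $|u|_2\le|u|_w^{2/5}|\jv u|_2^{3/5}$,
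\[
|F_\sigma-k_\sigma^2\mu|_1+|S-k_+k_-\mu|_1\lesssim(1+h)^{7/5}\lambda^{1/5}.
\]
Hence $|k_+k_--1|$ obeys the same bound, and is at most $1/2$. Take $e^{\alpha}=k_+/k_-$, so that $e^{\sigma\alpha}=k_\sigma^2/(k_+k_-)$.
\end{proof}

\begin{lemma}\label{approx}
Let $\delta$ be small, $d\le\delta^{1/2}$ and $\rho\le\delta^{-1/4}$. There are $P=b\cdot v+c|v|^2/2$ and $M_\sigma=k_\sigma e^P$ with $k_\sigma\ge0$, measurable in $(t,x)$, such that
\begin{gather}
\int_{\BB_3}\min\big(1,|\sqrt{F_\sigma}-\sqrt{M_\sigma}|^2\big)dv\lesssim\delta^\kappa,\label{close}\\
\int_{\BB_2\cap\{M_\sigma>s\}}|\nabla P|^2dv\lesssim(\rho/s)^{1/3}\quad\text{for all }s>0.\label{sphere}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta$ be a power of $\delta$ with exponent so small that the bound in Lemma \ref{three} is at most $\eta^3$. If the hypothesis of that lemma fails, take $M_\pm=0$ and $P=0$. Otherwise take $\nabla P=Y$. Integration by parts and $|\nabla\log w|\le3/2$ give
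\[
\eta^3\ge|R_\tau|_w^2\ge\int wF_\tau\big(|Y|^2+6c+2Y\cdot\nabla\log w\big)\ge\Big(6c-\frac94\Big)\int wF_\tau .
\]
As $\int wF_\tau\gtrsim\eta^2$, we have $c\le1$. Let $\sqrt{M_\sigma}$ be the projection of $\sqrt{F_\sigma}$ on $e^{P/2}$ in $L^2(\BB_3)$. Then $\int_{\BB_3}M_\sigma\le\rho$, and \eqref{close} follows from Lemma \ref{poinc}(b).

For \eqref{sphere} we may assume that $M_\sigma$ is not constant. A regular level set $\Sigma=\{M_\sigma=e^l\}$ is a sphere or a plane, on which $|\nabla P|$ is a constant $G$. Let $r$ be the minimum of its radius and $1$. Then $|c|\le G/r$, and $\Sigma\cap\BB_2$ has area $O(r^2)$. Suppose $v_0\in\Sigma\cap\BB_2$. On the ball of radius $r/8$ centred at $v_0+r\nabla P(v_0)/(2G)$, which lies in $\BB_3$,
\[
P-P(v_0)\ge\tfrac38Gr-\tfrac{25}{128}Gr\ge\tfrac16Gr.
\]
Hence $\rho\gtrsim r^3e^{l+Gr/6}\gtrsim e^l(Gr^2)^3$. By the coarea formula, the integral in \eqref{sphere} is at most $C\int_{\log s}^\infty(\rho e^{-l})^{1/3}dl$.
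\end{proof}

\subsection{Transport of the product $F_+F_-$}

Say that $\beta$ has \emph{size} $A\ge1$ if $|\theta|\le A1_{[0,A]}$. Then $|\beta-\beta(0)|+\sqrt s|\beta'|\lesssim A^2$. Lemma \ref{fisher} with $\theta_1=1_{[0,A]}$ and $\theta_2=1$, together with the Cauchy--Schwarz inequality, gives
\begin{equation}\label{GJ}
\int|\theta(F_\sigma)\mathcal G_\sigma|\,dv\lesssim A^2(d+\sqrt{\rho d}),\qquad\int_{\BB_R}|\beta'(F_\sigma)\mathcal J_\sigma|\,dv\lesssim A^2R\sqrt{\rho d}.
\end{equation}
Since $\rho\lesssim1+n$, the right side of \eqref{ren} has the form $\Gamma_0+\nabla_v\cdot\Gamma_1$, where, as measures in $(t,x)$,
\begin{equation}\label{coll}
\int_{\BB_3}(|\Gamma_0|+|\Gamma_1|)\lesssim A^2\big(\D+\sqrt d+\sqrt{nd}\big).
\end{equation}

\begin{lemma}\label{reg}
Let $\beta$ have size $A$, let $\psi\in C_c^3(\BB_3)$, and put $m=\int(\beta(F_\sigma)-\beta(\mu))\psi\,dv$. For every interval $I\subset[2,\infty)$ of length at most $10$ and every $y\in\R^4$ with $|y|\le1$,
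\[
\norm{m(\cdot+y)-m}_{L^2(I\times\R^3)}\lesssim A^2\norm\psi_{C^3}|y|^{1/20}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{aver} to $\beta(F_\sigma)-\beta(\mu)$ times a cutoff in time. This function and $K(\beta(F_\sigma)-\beta(0))$ are $O(A^2)$ in $L^2$ for $v\in\BB_3$ and $t$ in the support of the cutoff. By \eqref{coll}, $\Gamma_0$ and $\Gamma_1$ are $O(A^2)$ there in $\MM+L^2_{t,x}L^1_v$, and $L^1_v\subset H^{-2}_v$. So $u=m(\cdot+y)-m$ is $O(A^2\norm\psi_{C^3}|y|^{1/10})$ in $L^1+L^2$. It is also $O(A^2\norm\psi_\infty)$ in $L^\infty$. Finally, $\norm u_2^2\le2\norm u_\infty\norm{u_1}_1+\norm{u_2}_2^2$ whenever $u=u_1+u_2$.
\end{proof}

Write $\CC_r=\{|t-t_1|<r,\ |x-x_1|<r\}$ and $\CC=\CC_1$. For $\Lambda\ge2$ we use a truncated logarithm $\beta_\Lambda$. It is a nondecreasing function of $\log s$ with two uniformly bounded derivatives. It equals $\log s$ on $[\Lambda^{-2},\Lambda^2]$ and is constant on each side of $[e^{-1}\Lambda^{-2},e\Lambda^2]$. Its size is $O(\Lambda^2)$, and $\sqrt s\,\beta_\Lambda'\lesssim\Lambda$.

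\begin{lemma}\label{prod}
Let $Z=\beta_0(F_+F_-)$, $t_1\ge5$ and $\D(\CC_3)\le\delta$, with $\delta$ small. Then
\begin{gather}
\Big|\int Z\,\T\varphi\Big|\lesssim\delta^\kappa\norm\varphi_{C^1}\quad\text{for }\varphi\in C_c^1(\CC\times\BB_1),\label{TZ}\\
\norm{Z(\cdot+y)-Z}_{L^1(\CC\times\BB_1)}\lesssim|y|^\kappa+\delta^\kappa\quad\text{for }y\in\R^7.\label{Zreg}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Lambda$ be large and $\ve$ small. Put $\Omega=\CC_2\times\BB_2$ and $\Omega'=\CC_{3/2}\times\BB_{3/2}$.

\emph{Step 1: approximation.} The hypotheses of Lemma \ref{approx} fail on a subset of $\CC_2$ of measure $O(\delta^{1/4})$. There we put $M_\pm=0$. Let $u_\sigma=\beta_\Lambda(F_\sigma)$ and $\tilde u_\sigma=\beta_\Lambda(M_\sigma)$. By \eqref{close} and \eqref{sphere},
\begin{equation}\label{uu}
\norm{u_\sigma-\tilde u_\sigma}_{L^2(\Omega)}\lesssim\Lambda\delta^\kappa,\qquad\norm{\nabla_v\tilde u_\sigma}_{L^2(\BB_2)}\lesssim\Lambda^{1/3}\rho^{1/6}.
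\end{equation}
In particular, by H\"older's inequality,
\begin{equation}\label{Ku}
\norm{K\cdot\nabla_v\tilde u_\sigma}_{L^{3/2}(\Omega)}\lesssim\Lambda^{1/3}.
\end{equation}
By \eqref{uu}, translating or mollifying $u_\sigma$ in $v$ at scale $r$ changes it by $O(\Lambda\delta^\kappa+\Lambda r)$ in $L^2(\Omega')$. To the mollified function we apply Lemma \ref{reg}, with $\norm\psi_{C^3}\lesssim r^{-6}$. The choice $r=\ve^{1/140}$ gives
\begin{equation}\label{ureg}
\sup_{|y|\le2\ve}\norm{u_\sigma(\cdot+y)-u_\sigma}_{L^2(\Omega')}\lesssim\varpi:=\Lambda^4(\delta^\kappa+\ve^{1/140}).
\end{equation}

Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
\[
\gamma(y_+,y_-)=\beta_0(e^{y_++y_-})\,\chi(y_+-\log\Lambda)\,\chi(y_--\log\Lambda),\qquad\gamma_\sigma=\partial\gamma/\partial y_\sigma.
\]
Then $\norm\gamma_{C^2}\lesssim1$. Write $u=(u_+,u_-)$. If both $F_\sigma\le\Lambda$, then $Z$ and $\gamma(u)$ are either equal or both $O(1/\Lambda)$. The rest of $\Omega$ has measure $O(1/\Lambda)$. Hence
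\begin{equation}\label{Zg}
\norm{Z-\gamma(u)}_{L^1(\Omega)}\lesssim1/\Lambda.
\end{equation}
Optimizing $\Lambda$ in \eqref{ureg} and \eqref{Zg} proves \eqref{Zreg}.

\emph{Step 2: the chain rule.} In this step, a superscript $\ve$ denotes mollification at scale $\ve$ in $(t,x)$ and $\ve^2$ in $v$. Its commutator with $\T$ has norm $O(\ve)$ on $L^\infty$. In the force term of \eqref{ren} we replace $u_\sigma$ by $\tilde u_\sigma$. By \eqref{uu} and \eqref{coll},
\[
\T u_\sigma^\ve=-\sigma(K\cdot\nabla_v\tilde u_\sigma)^\ve+O\big(\Lambda\ve+\Lambda^4\ve^{-2}\delta^\kappa\big)\quad\text{in }L^1(\Omega').
\]
Let $\norm\varphi_{C^1}=1$. Multiply by $\varphi\gamma_\sigma(u^\ve)$, sum over $\sigma$ and integrate. The function $(\varphi\gamma_\sigma(u^\ve))^\ve-\varphi\gamma_\sigma(\tilde u)$ is bounded. It is $O(\varpi)$ in $L^2$ by \eqref{uu} and \eqref{ureg}, and therefore $O(\varpi^{2/3})$ in $L^3$. Using \eqref{Ku} and \eqref{Zg} we obtain
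\begin{equation}\label{chain}
\int Z\,\T\varphi=\int\varphi K\cdot W+O\big(\Lambda^{-1}+\varpi+\Lambda^{1/3}\varpi^{2/3}+\Lambda^4\ve^{-2}\delta^\kappa\big),
\end{equation}
where $W=\gamma_+(\tilde u)\nabla_v\tilde u_+-\gamma_-(\tilde u)\nabla_v\tilde u_-$.

\emph{Step 3: the cancellation.} There are three cases.
\begin{itemize}
\item If both $M_\sigma\in[\Lambda^{-2},\Lambda]$, then $\gamma_+=\gamma_-$ and $\nabla_v\tilde u_\pm=\nabla P$. So $W=0$.
\item If both $M_\sigma\le\Lambda$ and one is below $\Lambda^{-2}$, then $|\gamma_\pm|\lesssim1/\Lambda$, and we use \eqref{uu}.
\item If some $M_\sigma>\Lambda$, then $|W|\lesssim|\nabla P|$, and we use \eqref{sphere} with $s=\Lambda$.
\end{itemize}
Altogether $\norm W_{L^2(\BB_2)}\lesssim(\rho/\Lambda)^{1/6}$. So the integral on the right of \eqref{chain} is $O(\Lambda^{-1/6})$. Choose first $\ve$ and then $1/\Lambda$ as powers of $\delta$ with sufficiently small exponents. This gives \eqref{TZ}.
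\end{proof}

We call a time $t_0\ge10$ \emph{$\delta$-quiet} if
\begin{equation}\label{quiet}
\D\big([t_0-10,t_0+\delta^{-1}]\times\R^3\big)\le\delta.
\end{equation}
Until Section \ref{sproof}, $\delta$ is small depending on $\HH_0$, $t_0$ is $\delta$-quiet, and
\[
\ell=\log(1/\delta),\qquad I=[t_0-1,t_0+2],\qquad I^*=[t_0-2,t_0+3].
\]

\begin{lemma}\label{disp}
If $|t_1-t_0|\le4$, then $\int_\CC\Xi\,dxdt\lesssim\delta^\kappa$, uniformly in $x_1$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^1(\CC\times\BB_1)$ with $\norm\varphi_{C^1}=1$. For $0\le s\le\delta^{-1/2}$ put
\[
\varphi_s=\varphi(t-s,x-sv,v),\qquad Q(s)=\int(Z-\mu^2)\varphi_s.
\]
Then $\partial_s\varphi_s=-\T\varphi_s$ and $\norm{\varphi_s}_{C^1}\lesssim1+s$. The $(t,x)$-support of $\varphi_s$ is covered by $O((1+s)^3)$ unit cylinders. So \eqref{TZ} and a partition of unity give $|Q'(s)|\lesssim(1+s)^4\delta^\kappa$.

For $s\ge1$ and fixed $(t,x)$, the $v$-support of $\varphi_s$ has measure $O(s^{-3})$. Also $|Z-\mu^2|\lesssim|g_+|+|g_-|$. By Lemma \ref{lin},
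\[
\int|Z-\mu^2||\varphi_s|\,dv\lesssim s^{-3}\sqrt n+s^{-3/2}(\sqrt d+n).
\]
Integration over the $(t,x)$-support gives $|Q(s)|\lesssim s^{-3/2}+\delta^{1/2}$. Taking $1/s$ to be a suitable power of $\delta$, we get $|Q(0)|\lesssim\delta^\kappa$.

Now take for $\varphi$ the mollification at scale $\ve$ of $\operatorname{sgn}(Z-\mu^2)$, restricted to the points of $\CC\times\BB_1$ at distance more than $2\ve$ from the boundary. By \eqref{Zreg},
\[
\norm{Z-\mu^2}_{L^1(\CC\times\BB_1)}\lesssim\ve^\kappa+\ve^{-1}\delta^\kappa.
\]
Optimize $\ve$, and note that $\min(1,|F_+F_--\mu^2|)\lesssim|Z-\mu^2|$.
\end{proof}

\subsection{Debye screening}

We use the following consequence of \eqref{LlogL}. If $\omega\ge0$ is a weight and $S\subset I^*\times\R^3$ satisfies $\int_S\omega\lesssim\delta^\kappa$, then
\begin{equation}\label{dust}
\int_S\omega(1+\rho)\lesssim\delta^{\kappa/2}+\frac1\ell\int_S\omega h.
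\end{equation}
The same holds if $(\rho,h)$ is replaced by a translate or a mollification.

\begin{lemma}\label{debye}
For $x_1\in\R^3$ and $\omega(x)=e^{-\langle x-x_1\rangle/4}$,
\begin{equation}\label{local}
\int_I\int\omega N\lesssim\delta^\kappa+\frac1\ell\int_{I^*}\int\omega h.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\CC$ is any unit cylinder with $|t_1-t_0|\le3$, or a translate of one by at most $1$. By Lemma \ref{disp} there is a positive power $\lambda$ of $\delta$ with $\delta+\int_\CC\Xi\lesssim\lambda^{31}$. The set
\[
S=\{h>1/\lambda\}\cup\{d+\Xi>\lambda^{30}\}
\]
satisfies $|S\cap\CC|\lesssim\lambda$. Put $\alpha=0$ on $S$, and take $\alpha$ from Lemma \ref{boltz} elsewhere. Then
\begin{equation}\label{al}
e^{|\alpha|}\lesssim1+\rho,\qquad|\alpha|\lesssim\ell,\qquad\sum_\sigma|F_\sigma-e^{\sigma\alpha}\mu|_1\lesssim\lambda^3\ \text{ off }S.
\end{equation}
Let $2\le\Lambda\le1/\lambda$. The Lipschitz constant of $\beta_\Lambda$ is $O(\Lambda^2)$. Outside a subset of $\CC$ of measure $O(\Lambda^{-2})$, we have $\beta_\Lambda(e^\alpha\mu)=\alpha+\log\mu$ on $\BB_1$. Therefore
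\begin{equation}\label{logF}
\norm{\beta_\Lambda(F_+)-\alpha-\log\mu}_{L^2(\CC\times\BB_1)}\lesssim\ell\Lambda^{-1/2}.
\end{equation}
Set $\ve=\lambda^{1/8}$. Using \eqref{logF} with $\Lambda=\ve^{-1/90}$ and Lemma \ref{reg}, we get
\begin{equation}\label{alreg}
\sup_{|y|\le\ve}\norm{\alpha(\cdot+y)-\alpha}_{L^2(\CC)}\lesssim\ell\ve^{1/180}\lesssim\delta^\kappa.
\end{equation}

Next use \eqref{logF} with $\Lambda=1/\lambda$ in \eqref{ren}, and integrate against $v\zeta(2v)$. Since $\nabla_v\cdot(K(\alpha+\log\mu))=-E\cdot v$, we obtain
\[
\nabla\alpha-E=r_0+\nabla_{t,x}\cdot r_1.
\]
By \eqref{logF} and \eqref{coll}, $r_0$ and $r_1$ have mass $O(\ell\lambda^{1/2})$ on $\CC$. Take the divergence, use Gauss's law, and mollify in $(t,x)$ at scale $\ve$. This gives
\begin{equation}\label{PB}
\Delta\alpha^\ve=\varrho^\ve+O(\ell\lambda^{1/4})\quad\text{in }L^1(\CC).
\end{equation}

For $|y|\le\ve$, consider the four functions
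\[
\sum_\sigma|F_\sigma-e^{\sigma\alpha}\mu|_1,\qquad\varrho-2\sinh\alpha,\qquad\sinh\alpha(\cdot+y)-\sinh\alpha,\qquad\sinh\alpha^\ve-\sinh\alpha.
\]
By \eqref{al}, \eqref{alreg} and Chebyshev's inequality, each is $O(\delta^\kappa)$ outside a set of measure $O(\delta^\kappa)$ in every $\CC$. By \eqref{al} and Jensen's inequality, each is $O(1+\rho+\rho(\cdot+y)+\rho^\ve)$ everywhere. So \eqref{dust} bounds their norms in $L^1(\omega\,dxdt)$, over the $\ve$-neighbourhood of $I$, by the right side of \eqref{local}. By \eqref{PB}, the same bound holds over $I$ for $r=\Delta\alpha^\ve-2\sinh\alpha^\ve$.

Since $\Delta\omega\le\omega$, Kato's inequality gives at each time
\[
2\int\omega|\sinh\alpha^\ve|\le\int|\alpha^\ve|\Delta\omega+\int\omega|r|\le\int\omega|\sinh\alpha^\ve|+\int\omega|r|.
\]
Thus $\sinh\alpha^\ve$ obeys the bound \eqref{local}, and so does $\sinh\alpha$. As $|e^{\pm\alpha}-1|\le2|\sinh\alpha|$, so does $N$.
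\end{proof}

The term $\delta^\kappa$ in \eqref{local} cannot be summed over the whole space. We sum it only over the cubes that carry an appreciable amount of entropy.

\begin{lemma}\label{global}
We have $\displaystyle\int_I\int N\,1_{\{N>\delta^\kappa\}}\,dxdt\lesssim1/\ell$.
\end{lemma}

\begin{proof}
Divide $\R^3$ into unit cubes. Call a cube \emph{heavy} if the integral of $h$ over $I^*$ times the tripled cube exceeds $\ve^5$. There are $O(\ve^{-5})$ heavy cubes. Summing \eqref{local} over their centres, we see that they contribute $O(\ve^{-5}\delta^\kappa+1/\ell)$. We fix a positive power $\ve\ge\delta^{1/2}$ of $\delta$ for which this is $O(1/\ell)$.

For the other cubes let $m=\sum_\sigma\int\zeta\,(\beta_0(F_\sigma)-\mu)^2dv$. Then $\Xi^2\lesssim m\lesssim h$. We have
\[
(\beta_0(F_\sigma)-\mu)^2=(\beta_0^2(F_\sigma)-\mu^2)-2\mu(\beta_0(F_\sigma)-\mu).
\]
So Lemma \ref{reg} gives $\norm{m-m^\ve}_{L^2(I\times\R^3)}\lesssim\ve^{1/20}$. On cubes that are not heavy, $m^\ve\lesssim\ve$. Hence on these cubes, outside a set $S$ of \emph{total} measure $O(\delta^\kappa)$,
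\[
m\lesssim\ve^{1/40},\qquad d\le\ve,\qquad h\le\ve^{-1/2000}.
\]
At such points Lemma \ref{boltz} gives $|F_\sigma-e^{\sigma\alpha}\mu|_1\lesssim\ve^{1/1000}$. The smallness of $m$ then forces $|\alpha|\lesssim\ve^{1/1000}$, so $N\le\delta^\kappa$. The set $S$ contributes $O(1/\ell)$, by \eqref{dust} with $\omega=1$.
\end{proof}

\subsection{Macroscopic equations}\label{smacro}

Let $U$ and $p_\sigma$ be as in Lemma \ref{lin}. We denote by $r$ any function, and by $\mathfrak s$ any measure, such that
\begin{equation}\label{rs}
|r|\lesssim\sqrt d+n,\qquad|\mathfrak s|\lesssim\sqrt d+n+(|E|+|B|)\sqrt n+\D.
\end{equation}
We write $u\equiv0$ if $u=\mathfrak s+\partial_tr+\nabla\cdot r$.

Note that $\beta_0(F_\sigma)-\mu$ is both $O(|g_\sigma|)$ and $2\sqrt\mu g_\sigma+O(g_\sigma^2)$. For fixed $\psi\in C_c^\infty(\BB_1)$, Lemma \ref{lin} gives
\begin{equation}\label{moments}
\int(\beta_0(F_\sigma)-\mu)\psi\,dv=\int p_\sigma\mu\psi\,dv+r.
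\end{equation}
Then \eqref{ren} and \eqref{coll} give $\int(\T p_\sigma-\sigma E\cdot v)\mu\psi\,dv\equiv0$. By choosing $\psi$ we can isolate each coefficient of the cubic polynomial $\T p_\sigma-\sigma E\cdot v$. With $\mathbb Db=\nabla b+\nabla b^T-\frac23(\nabla\cdot b)\mathrm{Id}$, we obtain for all $t>0$
\begin{equation}\label{macro}
\nabla c\equiv0,\qquad\mathbb Db\equiv0,\qquad\partial_tb+\nabla a_\sigma-\sigma E\equiv0.
\end{equation}
Let $a'=a_+-a_-$. From $F_\sigma-\mu=2\sqrt\mu g_\sigma+g_\sigma^2$ and \eqref{macro} we also have
\begin{equation}\label{charge}
\nabla a'-2E\equiv0,\qquad\nabla\cdot E=a'+r,\qquad J=r+\int v(g_+^2-g_-^2)\,dv.
\end{equation}
By \eqref{quad}, $|J|\lesssim\sqrt h+h$. So $(E,B)$ is uniformly Lipschitz in time with values in $H^{-2}$.

Let $P_{\le R}$ and $P_{>R}$ be the Fourier projections in $x$ on $|\xi|\le R$ and $|\xi|>R$.

\begin{lemma}\label{mid}
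Let $R\ge2$, and let $\norm\cdot$ be the norm of $L^2([t_0,t_0+1]\times\R^3)$. For an absolute constant $C$,
\[
\norm{a'}+\norm{P_{>1/R}U}+\norm{E(t_0)}_{H^{-2}}+\norm{P_{>1/R}B(t_0)}_{H^{-2}}\lesssim R^{-1/20}+R^C\ell^{-1/2}.
\]
\end{lemma}

\begin{proof}
Since $n\le\min(N,h)$, Lemma \ref{global} splits $n$ on $I\times\R^3$ into a part that is $O(1/\ell)$ in $L^1$ and a part that is at most $\min(\delta^\kappa,h)$. Hence
\begin{equation}\label{nn}
\int_I\int\min(n,n^2)\lesssim1/\ell,
\end{equation}
and all terms $r$ and $\mathfrak s$ are $O(\ell^{-1/2})$ in $(\MM+L^2)(I\times\R^3)$. The same holds for $J$, because $\int|v|g_\sigma^2\lesssim\ell^{1/2}n+\ell^{-1/2}(h+\sqrt h)$ by \eqref{quad}.

Let $\Pi$ be $P_{\le R}$ followed by mollification in time at scale $1/R$. Call $u$ \emph{small} if $\Pi u$ and $\partial_t\Pi u$ are $O(R^C\ell^{-1/2})$ in $L^\infty([t_0,t_0+1];L^2)$. By Bernstein's inequality, $J$ and every $u\equiv0$ are small, and so are their first derivatives. Now
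\[
(2-\Delta)a'=\nabla\cdot(2E-\nabla a')+r.
\]
So $a'$ is small, and then $E$ is small. The symbols of $\nabla$ and $\mathbb D$ are injective for $\xi\ne0$, so $P_{>1/R}(b,c)$ is small by \eqref{macro}. The last equation in \eqref{macro} then bounds $\Pi P_{>1/R}a_\pm$. The equations $\nabla\times B=\partial_tE+J$ and $\nabla\cdot B=0$ bound $\Pi P_{>1/R}B$.

It remains to remove $\Pi$. The Lipschitz bound gives $(E,B)-\Pi(E,B)=O(1/R)$ in $H^{-2}$. By \eqref{moments}, there is a vector $\tilde U$ of velocity averages of $\beta_0(F_\sigma)-\mu$ with $|U-\tilde U|\lesssim\min(\sqrt n,\sqrt d+n)$. By \eqref{nn}, $U-\tilde U=O(\ell^{-1/2})$ in $L^2(I\times\R^3)$. By Lemma \ref{reg}, $\|\tilde U-\Pi\tilde U\|\lesssim R^{-1/20}$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}\label{sproof}

Let $t_0$ be $\delta$-quiet. Use Lemma \ref{global}, Lemma \ref{mid} with $R$ a small power of $\ell$, and the bound $\norm{P_{\le1/R}B}_\infty\lesssim R^{-3/2}$. They give
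\begin{equation}\label{atquiet}
\mathcal N(t_0)\lesssim1/\ell,\qquad\norm{(E,B)(t_0)}_{H^{-2}+L^\infty}\lesssim\ell^{-\kappa}.
\end{equation}
Since $\D$ is finite, all sufficiently large times are $\delta$-quiet. Hence $\mathcal N(t)\to0$.

By Fubini's theorem and Chebyshev's inequality, the times that are not $\delta$-quiet have measure at most
\[
10+(10+\delta^{-1})\HH_0/\delta\lesssim\delta^{-2}.
\]
This proves \eqref{badtimes}. Both integrands in \eqref{avg} are uniformly bounded, so the choice $\delta=T^{-1/3}$ proves \eqref{avg}.

Under the additional hypothesis, put $\tilde h=\rho^p1_{\{\rho>4\}}$. We may replace \eqref{LlogL} by $\rho\le\Lambda+\Lambda^{1-p}\tilde h$. This replaces $h/\ell$ by $\delta^{\kappa_p}\tilde h$ in \eqref{dust} and \eqref{local}. The proofs of Lemmas \ref{global} and \ref{mid} then give \eqref{atquiet} with a positive power of $\delta$ in place of $1/\ell$. \qed

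\section{Convergence in $L^2$}\label{s4}

\subsection{Evolution of a truncated entropy}

Fix a continuous $\theta$ with $1_{[0,1]}\le\theta\le1_{[0,2]}$. Let $\beta_e$ be the corresponding admissible function with $\beta_e(0)=0$. Then $\beta_e'(s)=\log s+\mathrm{const}$ for $s\le1$, and $|\beta_e(s)|\lesssim\min(s^{1/2},s^{9/10})$.

\begin{lemma}\label{entropy}
We have
\[
\partial_t\sum_\sigma\int\beta_e(F_\sigma)\,dv+\nabla\cdot\sum_\sigma\int v\beta_e(F_\sigma)\,dv=\mathcal S,\qquad|\mathcal S|\lesssim\D+\sqrt{hd}.
\]
\end{lemma}

\begin{proof}
Integrate \eqref{ren} against $\zeta(v/R)$ and let $R\to\infty$. H\"older's inequality gives $\int\jv|\beta_e(F_\sigma)|\lesssim1+h$, so the transport terms converge. The magnetic term vanishes because $\zeta$ is radial. The electric term is bounded by
\[
CR^{-1}|E|\int_{R\le|v|\le2R}\sqrt{F_\sigma}\,dv\lesssim R^{-1/2}|E|(1+h)^{1/2}.
\]
As in \eqref{GJ}, the term containing $\mathcal J_\sigma$ is bounded by $C\sqrt\rho\,(\sum_\tau\iint_{|v|\ge R}|q_{\sigma\tau}|^2)^{1/2}$. Both tend to zero in $L^1_{loc}$.

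The defect measures contribute $O(\D)$. In the remaining term write $\theta=\theta(F_\sigma)$ and $\theta_*=\theta(F_{\tau*})$. By the antisymmetry of $q$,
\[
\sum_\sigma\int\theta\,\mathcal G_\sigma\,dv=\frac12\sum_{\sigma,\tau}\iint\theta\theta_*|q_{\sigma\tau}|^2+\sum_{\sigma,\tau}\iint\theta(1-\theta_*)X_{\sigma\tau}\cdot q_{\sigma\tau}.
\]
Lemma \ref{fisher} gives
\[
\iint\theta(1-\theta_*)|X_{\sigma\tau}|^2\lesssim d+\int F_\tau1_{\{F_\tau>1\}}\lesssim d+h.
\]
So the whole expression is $O(d+\sqrt{hd})$.
\end{proof}

\subsection{Evolution of the low frequencies}

Put $a=\frac12(a_++a_-)+3c$ and $\vartheta=2c$. These are the perturbations of density and temperature.

\begin{lemma}\label{low}
We have $\displaystyle\lim_{R\to\infty}\sup_{t\ge1}\norm{P_{\le1/R}(a,b,\vartheta,B)}_{L^2([t,t+1]\times\R^3)}=0$.
\end{lemma}

\begin{proof}
On $(0,\infty)\times\R^3$ let
\[
\mathcal X=L^2_{t,x}+L^\infty_t(\MM_x+L^{10/9}_x),\qquad\mathcal Y=\MM_{t,x}+L^2_tL^1_x.
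\]
Write $u\cong0$ if $u=\partial_t\mathcal R_1+\nabla\cdot\mathcal R_2+\mathcal S$. Here $\mathcal R_1,\mathcal R_2$ are finite sums of $x$-derivatives, of order zero or higher, of elements of $\mathcal X$, and $\mathcal S$ is such a sum for $\mathcal Y$. If $u\equiv0$, then $\nabla u\cong0$ by \eqref{rs}.

The second derivative of $y\mapsto\beta_e(y^2)$ is $O(1+\log_+(1/y))$. Hence
\[
\beta_e(F_\sigma)-\beta_e(\mu)=2\beta_e'(\mu)\sqrt\mu\,g_\sigma+O\big(g_\sigma^2(1+\log_+|g_\sigma|^{-1})\big),
\]
where $\beta_e'(\mu)=\mathrm{const}-|v|^2/2$. Insert this in Lemma \ref{entropy}. Insert $F_\sigma-\mu=2\sqrt\mu g_\sigma+g_\sigma^2$ in the continuity equations and in \eqref{mom}. By Lemma \ref{lin} and \eqref{quad}, the velocity moments equal their linearizations in $U$ up to $O(\sqrt d+h+h^{9/10})$. These errors and $\pi_0,\pi_1$ belong to $\mathcal X$. So we obtain the linearized Euler equations in the sense $\cong$. Subtracting the divergences of the first two relations in \eqref{macro} gives
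\begin{equation}\label{NSF}
\partial_ta+\nabla\cdot b\cong0,\quad\partial_tb+\nabla(a+\vartheta)-\nabla\cdot\mathbb Db\cong0,\quad\tfrac32\partial_t\vartheta+\nabla\cdot b-\Delta\vartheta\cong0.
\end{equation}
By \eqref{charge} we have $J\in\mathcal X$, and Maxwell's equations give
\begin{equation}\label{heatB}
(\partial_t-\Delta)(B-\nabla\times E)=(\Delta-1)\nabla\times(E-\tfrac12\nabla a')+\nabla\times J\cong0.
\end{equation}

Write \eqref{NSF}--\eqref{heatB} as $\partial_tV+\mathcal AV\cong0$, with $V=(a,b,\vartheta,B-\nabla\times E)\in L^\infty_tL^2_x$. For $|\xi|\le1$ we have $|\mathcal A(\xi)|\lesssim|\xi|$ and
\[
|e^{-t\mathcal A(\xi)}|\lesssim e^{-c_1|\xi|^2t},\qquad c_1>0.
\]
For \eqref{NSF} this is the classical bound for the linearized Navier--Stokes--Fourier system. It follows by differentiating $|\hat a|^2+|\hat b|^2+\frac32|\hat\vartheta|^2+\ve\operatorname{Re}(i\xi\hat a\cdot\overline{\hat b})$ with $\ve$ small.

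The function $V_1=P_{\le1}(V-\mathcal R_1)$ satisfies
\[
\partial_tV_1+\mathcal AV_1=P_{\le1}(\nabla\cdot\mathcal R_2-\mathcal A\mathcal R_1+\mathcal S).
\]
Use Duhamel's formula from a time $t_*\in(0,1)$ with $V_1(t_*)\in L^2$. The contributions to $V_1(t)$ are bounded as follows, uniformly in $t$.
\begin{itemize}
\item The initial value contributes at most $C|\hat V_1(t_*,\xi)|$ at frequency $\xi$. A term $\mathcal R\in L^2_{t,x}$ contributes at most $C\|\hat{\mathcal R}(\cdot,\xi)\|_{L^2_t}$, by the Cauchy--Schwarz inequality. Both bounds are fixed functions in $L^2_\xi$.
\item On $|\xi|\sim\lambda$, a term $\mathcal R\in L^\infty_t(\MM+L^{10/9})$ contributes $C\lambda^{-2}\cdot\lambda\cdot\lambda^{6/5}=C\lambda^{1/5}$ in $L^2$, by Bernstein's inequality.
\item On $|\xi|\sim\lambda$, a term of $\mathcal Y$ contributes $C\lambda^{3/2}(1+\lambda^{-1})$ in $L^2$.
\end{itemize}
Summing over dyadic $\lambda$, we get $\sup_{t\ge1}\norm{P_{\le1/R}V_1(t)}_2\to0$. Finally, $P_{\le1/R}\mathcal R_1$ and $P_{\le1/R}\nabla\times E$ tend to zero in $L^2([t,t+1]\times\R^3)$ uniformly in $t$.
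\end{proof}

\subsection{Proof of Theorem \ref{L2}}

Combine Lemmas \ref{mid} and \ref{low}. Choose first $R$ large, then $\delta$ small, and recall that all large times are $\delta$-quiet. This shows that
\[
\int_t^{t+1}\big(\norm U_{L^2}^2+\norm{(E,B)}_{H^{-2}}^2\big)dt'\to0.
\]
Since $(E,B)$ is Lipschitz in $H^{-2}$, it follows that $\norm{(E,B)(t)}_{H^{-2}}\to0$. By Lemma \ref{lin}, $|g_\sigma|_w^2\lesssim|U|^2+d+\min(n,n^2)$. So \eqref{nn} gives the first limit in \eqref{L2conv} for $s=3/2$. Interpolation with the uniform $L^2$ bounds on $g_\sigma$, $E$ and $B$ gives both limits for all $s>0$. \qed

\section{Global existence}\label{s5}

\subsection{Approximate solutions}

For $k\in\mathbb N$ we work on the torus of period $5k$ in $x$, with data
\[
F^k_{0,\sigma}=\mu+\zeta(x/k)\big(\phi_{1/k}*_x\min(F_{0,\sigma},\Lambda_k\mu)-\mu\big),\qquad(E^k_0,B^k_0)=\zeta(x/k)\,\phi_{1/k}*(E_0,B_0).
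\]
By convexity their free energy is at most $\HH_0$. We let $\Lambda_k\to\infty$ so fast that $\nabla\cdot E^k_0-\varrho^k_0\to0$ locally uniformly.

In \eqref{VL} we replace $\Phi(z)$, $z=v-v_*$, by
\[
\frac{\zeta(v/k)\zeta(v_*/k)}{1+\rho/k}\,\Phi_k(z),\qquad\Phi_k(z)=\frac{|z|^2\,\mathrm{Id}-z\otimes z}{(|z|^2+k^{-2})^{3/2}}.
\]
We replace $K$ by $\phi_\ve*_xK$, and add $\ve^4(\Delta_xF_\sigma+\nabla_v\cdot(\nabla_vF_\sigma+vF_\sigma))$ to the right side. In the two evolution equations of \eqref{Max} we replace $J$ by $\phi_\ve*J$. The collision flux is now $A_k\nabla F_\sigma-b_kF_\sigma$. The coefficients $A_k\ge0$ and $b_k$ are supported in $\BB_{2k}$, and they and their first $v$-derivatives are bounded by a constant $C_k$ for any $f\ge0$.

With frozen coefficients, the equation for $F_\sigma/\mu$ is parabolic and preserves positivity. Its form is continuous on $H^1(\mu\,dxdv)$, because multiplication by $v$ maps this space to $L^2(\mu\,dxdv)$. It satisfies G\aa rding's inequality, because the transport and magnetic terms are antisymmetric. The embedding of these two spaces is compact. So the Aubin--Lions lemma and Schauder's theorem in $L^2_tL^2(\mu\,dxdv)$ give a local solution of the coupled system.

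Testing with $\log(F_\sigma/\mu+\lambda)$ and letting $\lambda\to0$ gives
\begin{equation}\label{Hk}
\HH^k(t)+\int_0^t\int(d^k+\tilde d^k)\le\HH_0,\qquad\tilde d^k=\ve^4\sum_\sigma\int F^k_\sigma\Big|\nabla_{x,v}\log\frac{F^k_\sigma}\mu\Big|^2dv.
\end{equation}
Here $X^k$, $q^k$ and $d^k$ are formed with the modified kernel. This bounds the mollified fields, so the solution is global.

By the maximum principle, $F^k_\sigma\le C_k$ for $t\le k$, uniformly in $\ve$. Together with the energy bound, this bounds $\varrho^k$ and $J^k$ in $L^{5/4}$. Their mollifications are then at most $C_k\ve^{-9/10}$ in $L^2$. There are two consequences for $t\le k$. First,
\[
\partial_t(\nabla\cdot E^k-\phi_\ve*\varrho^k)=-\ve^4\Delta\phi_\ve*\varrho^k
\]
is at most $C_k\ve$ in $L^2$. Second, the force $\varrho^k\,\phi_\ve*E^k+J^k\times(\phi_\ve*B^k)$ differs from $(\phi_\ve*\varrho^k)E^k+(\phi_\ve*J^k)\times B^k$ by at most $C_k\ve^{1/10}\norm{\nabla\varphi}_\infty$ when tested against $\varphi$. We choose $\ve=\ve_k$ so small that these errors, integrated over $[0,k]$, tend to zero, and that $\phi_\ve*\varrho_0^k-\varrho_0^k\to0$ uniformly.

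\subsection{Proof of Theorem \ref{exist}}

We pass to subsequences without comment. Let $\D$ be the weak limit of $d^k+\tilde d^k$.

\emph{Step 1: compactness.} Let $0\le\theta\in C_c([0,\infty))$, $\Theta(s)=\int_0^s\theta$ and $Z^k_\tau=\sqrt{\theta(F^k_\sigma)}X^k_{\sigma\tau}$. Then
\begin{equation}\label{Zk}
\sum_\tau\int|Z^k_\tau|^2dv_*=\sum_\tau\int Z^k_\tau\cdot\sqrt{\theta(F^k_\sigma)}\,q^k_{\sigma\tau}\,dv_*+\nabla_v\cdot(\Theta(F^k_\sigma)b_k)-\Theta(F^k_\sigma)\nabla_v\cdot b_k.
\end{equation}
We have $|\nabla\cdot\Phi_k|\le2|z|^{-2}$, and $-\nabla^2\!:\!\Phi_k/(8\pi)$ is an approximate identity. So $b_k$ and $\nabla_v\cdot b_k$ are bounded in $L^1_{loc}$. By \eqref{Zk} and \eqref{Hk}, $Z^k_\tau$ is bounded in $L^2$, locally in $(t,x,v)$.

By the chain rule, $\T\beta(F^k_\sigma)$ is therefore a sum of three kinds of terms: terms bounded in $L^1_{loc}$, $v$-divergences of such terms, and the $x$-divergence of a term that tends to zero in $L^2$. The averaging lemma of \cite{PS} states the following for $1<p<\infty$. If $u_k$ is bounded in $L^p$, and $\T u_k$ is a finite sum of derivatives of $L^p$-compact sequences, of order at most one in $(t,x)$ and of any order in $v$, then the averages of $u_k$ against test functions of $v$ are compact in $L^p_{loc}$. Bounded sets of $L^1_{loc}$ are compact in $W^{-1,p}_{loc}$ for $p$ near $1$. So the averages of $\beta(F^k_\sigma)$ converge strongly. By \eqref{Hk} and equi-integrability, so do those of $F^k_\sigma$. Let $F_\sigma$ be the weak limit.

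We now follow \cite{L2}. On $\{\rho=0\}$, $F^k_\sigma\to0$ in $L^1_{loc}$. For $|v|\le k$,
\[
A_k\ge(1+\rho^k/k)^{-1}\,\Phi_1*_v(\zeta(\cdot/k)f^k).
\]
For a.e.\ $(t,x)$ with $\rho>0$, the right side converges locally uniformly in $v$ to the positive definite matrix $\Phi_1*f$. By Egorov's theorem and the bound on $Z^k$, $\nabla_v\beta(F^k_\sigma)$ is bounded in $L^2_{loc}$ over sets of $(t,x)$ that exhaust $\{\rho>0\}$. Together with the compactness of averages, this gives $F^k_\sigma\to F_\sigma$ a.e.\ and in $L^1_{loc}(dtdx;L^1(\jv dv))$.

\emph{Step 2: property (i).} The weak limit $q_{\sigma\tau}$ of $q^k_{\sigma\tau}$ satisfies, in distributions,
\[
|z|^{5/2}q_{\sigma\tau}=2(|z|^2\,\mathrm{Id}-z\otimes z)(\nabla_v-\nabla_{v_*})\sqrt{F_\sigma F_{\tau*}}.
\]
For a.e.\ $(t,x)$ with $\rho>0$, integrate against a cutoff in $v_*$ on whose support $F_\tau\not\equiv0$. We find that a smooth positive definite matrix times $\nabla\sqrt{F_\sigma}$ is in $L^2_{loc}$. So $\sqrt{F_\sigma}\in H^1_{loc}$, and $q_{\sigma\tau}$ is the function of Notation 2. In the same way $Z^k_\tau\rightharpoonup Z_\tau=\sqrt{\theta(F_\sigma)}X_{\sigma\tau}$. Lower semicontinuity in \eqref{Hk} gives (i).

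\emph{Step 3: property (ii).} The force term and the flux $\beta'(F^k_\sigma)\mathcal J^k_\sigma$ converge, as products of a weakly and a strongly convergent sequence in $L^2$. The last two terms of \eqref{Zk} converge to
\[
\nabla_v\cdot(\Theta(F_\sigma)\bar b)+8\pi\Theta(F_\sigma)f=\nabla_v\Theta(F_\sigma)\cdot\bar b,\qquad\bar b=(\nabla\cdot\Phi)*f.
\]
By the definition of $q$, this equals $\sum_\tau\int|Z_\tau|^2dv_*-\theta(F_\sigma)\mathcal G_\sigma$. Let $\nu'\ge0$ be the weak limit of $\sum_\tau\int|Z^k_\tau-Z_\tau|^2dv_*$. Then \eqref{Zk} shows that
\[
\theta(F^k_\sigma)\mathcal G^k_\sigma\rightharpoonup\theta(F_\sigma)\mathcal G_\sigma+\nu',\qquad\nu'=\lim\sum_\tau\int(Z^k_\tau-Z_\tau)\cdot\sqrt{\theta(F^k_\sigma)}\,q^k_{\sigma\tau}\,dv_*.
\]
By the Cauchy--Schwarz inequality, the marginal of $\nu'$ is at most $2\norm\theta_\infty\lim d^k$. The artificial diffusion contributes $-\ve^4\theta(F^k_\sigma)F^k_\sigma|\nabla_{x,v}\log(F^k_\sigma/\mu)|^2$, plus terms that tend to zero in distributions. This proves \eqref{ren} for $\theta\ge0$, with $\nu_{\sigma,\theta}\ge0$ of marginal at most $2\norm\theta_\infty\D$. The general case follows from $\theta=\theta_+-\theta_-$.

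\emph{Step 4: property (iii).} Maxwell's equations and the continuity equations are linear and pass to the limit. By the choice of $\ve_k$, $\nabla\cdot E^k-\phi_\ve*\varrho^k\to0$ in $L^2_{loc}$, and $\nabla\cdot B^k=0$ for $|x|<k$. So Poynting's identity gives the balance of total momentum up to errors that tend to zero. Thus \eqref{mom} holds with $\pi_0=\lim E^k\times B^k$, and with $\pi_1$ equal to the limit of the electromagnetic momentum flux plus $\lim\int v\otimes v(f^k-f)\,dv$. These lie in $L^\infty_t\MM_x$ by \eqref{Hk}, because $\int_{|v|>R}|v|^2f^k\,dv\lesssim h^k+R^{-1}$. \qed

\appendix
\section{Analytic tools}

\subsection{Entropy inequalities}

\begin{lemma}\label{elem}
We have $n\le\min(h,N)$, $\int\jv^2f\,dv\lesssim1+h$ and $\int\jv^2F_\sigma1_{\{F_\sigma>\sqrt\mu\}}dv\lesssim h$. Moreover,
\begin{gather}
\rho\le2\Lambda+\frac{2h}{\log\Lambda}\quad\text{for }\Lambda\ge8,\label{LlogL}\\
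\int\big(\jv^2+\jv\log_+|g_\sigma|^{-1}\big)g_\sigma^2\,dv\lesssim h+h^{9/10}.\label{quad}
\end{gather}
\end{lemma}

\begin{proof}
We have $g_\sigma^2\le|F_\sigma-\mu|$. The integrand of $h$ in \eqref{free} is at least $g_\sigma^2$ and at least $F_\sigma(\log(F_\sigma/\mu)-1)$. The latter is at least $\frac12F_\sigma\log\Lambda$ where $F_\sigma>\Lambda\mu$, and at least $\frac14\jv^2F_\sigma$ where $F_\sigma>\sqrt\mu$. This proves everything except \eqref{quad}.

Where $F_\sigma>\sqrt\mu$, the integrand in \eqref{quad} is $O(\jv^2F_\sigma+\jv F_\sigma^{9/10})$. Elsewhere $|g_\sigma|\le\mu^{1/4}$, and the integrand is $O(\jv^2\mu^{1/40}|g_\sigma|^{9/5})$. Apply H\"older's inequality in each region.
\end{proof}

\subsection{Poincar\'e inequalities}

\begin{lemma}\label{poinc}
{\rm(a)} With $k=\int wu\sqrt\mu\,/\int w\mu$, we have $|u-k\sqrt\mu|_w\le C|2\nabla u+vu|_w$.

{\rm(b)} If $P=b\cdot v+c|v|^2/2$ with $c\le1$, then, with $C$ independent of $b$ and $c$,
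\[
\inf_k\|u-ke^{P/2}\|_{L^2(\BB_3)}\le C\norm{2\nabla u-u\nabla P}_{L^2(\BB_3)}.
\]
\end{lemma}

\begin{proof}
These are the Poincar\'e inequalities for the measures $w\mu\,dv$ and $e^P1_{\BB_3}dv$. The Hessian of $-\log(w\mu)$ is at least $5/8$, so (a) follows from the Brascamp--Lieb inequality \cite{BL}. The second measure is within a factor $e^{9/2}$ of a log-concave measure on $\BB_3$. By \cite{Bo}, the Poincar\'e constant of a log-concave probability measure is at most an absolute constant times its second moment. This gives (b).
\end{proof}

\subsection{Velocity averages}

The following is a simple version of the averaging lemmas of \cite{DLM}.

\begin{lemma}\label{aver}
Let $u\in L^2(\R^4\times\BB_3)$ and $\T u=\sum_{|\gamma|\le3}\partial_v^\gamma G_\gamma$ with $G_\gamma\in\MM+L^2$. For $\psi\in C_c^3(\BB_3)$, the average $m=\int u\psi\,dv$ satisfies
\[
\norm{m(\cdot+y)-m}_{L^1+L^2}\le C|y|^{1/10}\norm\psi_{C^3}\Big(\norm u_2+\sum_\gamma\norm{G_\gamma}_{\MM+L^2}\Big).
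\]
\end{lemma}

\begin{proof}
Normalize the last two factors to one. Let $u_j$ and $m_j$ be the smooth dyadic pieces at frequency $2^j\ge1$ in $(t,x)$. For $s>0$,
\[
u_j=\int_0^1u_j(t-sr,x-srv,v)\,dr+s\int_0^1(1-r)(\T u_j)(t-sr,x-srv,v)\,dr.
\]
The first term is given by a Fourier multiplier of size $O((1+s|\tau+v\cdot\xi|)^{-1})$. The norm of this multiplier in $L^2(\BB_3)$ is $O((s2^j)^{-1/2})$. So the first term contributes $O((s2^j)^{-1/2})$ to $m_j$ in $L^2$.

In the second term we integrate by parts in $v$. Each derivative falls on $\psi$ or becomes $sr\nabla_x$. So this term contributes $O(s(1+s2^j)^3)$ in $L^1+L^2$. The choice $s=2^{-4j/5}$ gives $\norm{m_j}_{L^1+L^2}\le C2^{-j/10}$. Multiply by $\min(1,2^j|y|)$ and sum. The frequencies below $1$ contribute $O(\min(1,|y|))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} R. Alexandre, C. Villani, On the Landau approximation in plasma physics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004).

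\bibitem{AS} D. Ars\'enio, L. Saint-Raymond, Solutions of the Vlasov--Maxwell--Boltzmann system with long-range interactions, \emph{C. R. Math.} 351 (2013), 357--360.

\bibitem{Bo} S. G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999).

\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22 (1976).

\bibitem{CDH} K. Carrapatoso, L. Desvillettes, L. He, Estimates for the large time behavior of the Landau equation in the Coulomb case, arXiv:1510.08704.

\bibitem{D1} L. Desvillettes, Convergence to equilibrium in large time for Boltzmann and B.G.K. equations, \emph{Arch. Rational Mech. Anal.} 110 (1990).

\bibitem{D2} L. Desvillettes, Entropy dissipation estimates for the Landau equation in the Coulomb case and applications, \emph{J. Funct. Anal.} 269 (2015).

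\bibitem{DD} L. Desvillettes, J. Dolbeault, On long time asymptotics of the Vlasov--Poisson--Boltzmann equation, \emph{Comm. Partial Differential Equations} 16 (1991).

\bibitem{DV} L. Desvillettes, C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, \emph{Invent. Math.} 159 (2005), 245--316.

\bibitem{DLM} R. J. DiPerna, P.-L. Lions, Y. Meyer, $L^p$ regularity of velocity averages, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991).

\bibitem{Du} R. Duan, Global smooth dynamics of a fully ionized plasma with long-range collisions, arXiv:1205.1635.

\bibitem{GGIV} F. Golse, M. P. Gualdani, C. Imbert, A. Vasseur, Partial regularity in time for the space-homogeneous Landau equation with Coulomb potential, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).

\bibitem{G1} Y. Guo, The Vlasov--Maxwell--Boltzmann system near Maxwellians, \emph{Invent. Math.} 153 (2003).

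\bibitem{G2} Y. Guo, The Vlasov--Poisson--Landau system in a periodic box, \emph{J. Amer. Math. Soc.} 25 (2012).

\bibitem{GW} Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, \emph{Comm. Partial Differential Equations} 37 (2012).

\bibitem{HW} X. Hu, D. Wang, Weak stability and large time behavior for the Cauchy problem of the Vlasov--Maxwell--Boltzmann equations, arXiv:1101.1625.

\bibitem{Le} D. Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations, arXiv:2611.23902.

\bibitem{LZ} Y. Lei, H. Zhao, Negative Sobolev spaces and the two-species Vlasov--Maxwell--Landau system in the whole space, arXiv:1309.6388.

\bibitem{L1} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I--III, \emph{J. Math. Kyoto Univ.} 34 (1994).

\bibitem{L2} P.-L. Lions, On Boltzmann and Landau equations, \emph{Philos. Trans. Roy. Soc. London Ser. A} 346 (1994).

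\bibitem{PS} B. Perthame, P. E. Souganidis, A limiting case for velocity averaging, \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998).

\bibitem{Sc} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 88 (1985).

\bibitem{V} C. Villani, On the Cauchy problem for Landau equation: sequential stability, global existence, \emph{Adv. Differential Equations} 1 (1996).

\bibitem{W} Y. Wang, Global solution and time decay of the Vlasov--Poisson--Landau system in $\R^3$, arXiv:1205.6277.

\bibitem{Wi} M. Wiegner, Decay results for weak solutions of the Navier--Stokes equations on $\R^n$, \emph{J. London Math. Soc.} 35 (1987).

\end{thebibliography}
\end{document}
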